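\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{warn}[thm]{Warning}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\HO}{\mathscr{H}\kern-2.5pt\textit{o}}
\newcommand{\HOinf}{\HO_\infty}
\newcommand{\HOrel}{\HO_{\textup{rel}}}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Prof}{\mathscr P}
\newcommand{\Spc}{\mathscr S}
\newcommand{\SPC}{\widehat{\mathscr S}}
\newcommand{\h}{\textup{h}}
\newcommand{\cat}[1]{\textbf{\textup{#1}}}
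\newcommand{\op}{{\textup{op}}}
\newcommand{\blank}{{\textup{--}}}
\newcommand{\pr}{{\textup{pr}}}
\newcommand{\id}{{\textup{id}}}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Homotopy (Pre-)Derivators of Relative Categories]{Homotopy (Pre-)Derivators of\\ Relative Categories and their Localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that whenever the homotopy prederivator of a category with weak equivalences is a left or right derivator, it is equivalent to the homotopy prederivator of the quasi-categorical localization, and localization commutes with passing to diagram categories. No cofibrations, fibrations, or strict (co)limits are assumed. More generally, we give a necessary and sufficient condition for this comparison to be an equivalence, valid for all quasi-categories with weak equivalences.
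\end{abstract}
\maketitle

\section*{Introduction}
A category $\C$ with weak equivalences gives rise to two notions of a homotopy theory of $I$-shaped diagrams.

The first belongs to \emph{homotopical algebra}: one takes strictly commutative diagrams and inverts the levelwise weak equivalences. As $I$ varies, the resulting homotopy categories form a \emph{prederivator} $\HOrel(\C)$. To say that this is a \emph{derivator} is Grothendieck's way of saying that $\C$ has homotopy limits and colimits.

The second belongs to \emph{higher category theory}: one inverts the weak equivalences first, obtaining a quasi-category $L\C$, and then takes homotopy coherent diagrams in it. This yields another prederivator $\HOinf(L\C)$, and another meaning of homotopy limits and colimits.

The two are related by comparison functors
\begin{equation*}
\kappa_I\colon L(\C^I)\to(L\C)^I,
\end{equation*}
which induce a morphism $\kappa\colon\HOrel(\C)\to\HOinf(L\C)$. Lenz \cite{lenz} proved that the two prederivators are equivalent when $\C$ is a cofibration category (with infinite coproducts and sequential colimits of cofibrations), using Szumi\l{}o's quasi-category of frames as a model of $L\C$. He also gave a category with four objects for which they are not. This leaves the question: \emph{for which $\C$ is the comparison an equivalence, and can this be read off from $\HOrel(\C)$?}

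\subsection*{Own results}
We answer this question, allowing $\C$ to be any \emph{relative quasi-category}, i.e.~a quasi-category with a subcategory of weak equivalences. Let us say that a prederivator $\D$ \emph{satisfies descent} if it turns coproducts into products, and if for every functor $p\colon J\to I$ of small categories that is a localization in the quasi-categorical sense, $p^*$ identifies $\D(I)$ with the full subcategory of those objects of $\D(J)$ that invert the arrows inverted by $p$. Our main result is Theorem~\ref{thm:main}:

\begin{thm*}
For a relative quasi-category $\C$ the following are equivalent:
\begin{enumerate}
\item $\kappa_I\colon L(\C^I)\to(L\C)^I$ is an equivalence for every small category $I$.
\item $\kappa\colon\HOrel(\C)\to\HOinf(L\C)$ is an equivalence.
\item $\HOrel(\C)$ is equivalent to the homotopy prederivator of some quasi-category.
\item $\HOrel(\C)$ satisfies descent.
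\end{enumerate}
\end{thm*}

We then show that the last condition follows from the axioms of a one-sided derivator. This gives Theorem~\ref{thm:derivator}:

\begin{thm*}
Let $\C$ be a relative quasi-category. Then $\HOrel(\C)$ is a right derivator if and only if $L\C$ is cocomplete and all the $\kappa_I$ are equivalences. The dual statement holds for left derivators.
\end{thm*}

Thus the cofibrations in Lenz's theorem can be dispensed with: all that matters is that they produce a right derivator. It follows for example that every derivator of the form $\HOrel(\C)$ is strong. Our methods also yield a result without any hypotheses, Theorem~\ref{thm:whitehead}: a homotopical functor that induces an equivalence on $\HOrel$ induces an equivalence of quasi-categorical localizations.

\subsection*{Previous results}
The strongest earlier comparison known to us is due to Cisinski \cite[Theorem~7.9.8]{hcha}, who proves that $\kappa_I$ is an equivalence for every homotopy complete quasi-category with weak equivalences and fibrations, and dually. As the quasi-category of frames is a localization \cite{frames}, this lifts Lenz's theorem from homotopy categories to quasi-categories. Both results give sufficient conditions, and both rely on factorizations and on (co)limits in $\C$ itself. Our condition is also necessary and involves no structure beyond the weak equivalences.

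The prederivators of quasi-categories were characterized up to isomorphism by Fuentes-Keuthan, K\k{e}dziorek, and Rovelli \cite{fkr}. Arlin \cite{arlin-thesis} uses Joyal's delocalization theorem and a $2$-categorical Brown representability theorem to give conditions under which an abstract prederivator comes from a quasi-category; the idea of imposing compatibility with localizations on a prederivator goes back to his work. Representability does not by itself identify the representing object with $L\C$: this is the implication $(3)\Rightarrow(1)$ above. Arlin also proved that $\HOinf$ reflects equivalences \cite{arlin}, which is the case of Theorem~\ref{thm:whitehead} in which all weak equivalences are already invertible. Further sources are credited where they are used.

\subsection*{Technical assumptions}
We work with universes $\textbf{U}\in\textbf{V}\in\textbf{W}$. ``Small'' means $\textbf{U}$-small, and relative quasi-categories are $\textbf{V}$-small; no local smallness is required. We write $\Spc$ and $\SPC$ for the quasi-categories of $\textbf{U}$-small and of $\textbf{V}$-small spaces. Categories are identified with their nerves, and the basic theory of quasi-categories \cite{htt} is used freely.

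\section{A short review of localizations and derivators}

\subsection{Localizations}
\begin{defi}
A map $p\colon K'\to K$ of simplicial sets is a \emph{localization} if there is a set $E$ of edges of $K'$ such that for every quasi-category $\Q$ the functor $p^*\colon\Q^K\to\Q^{K'}$ is fully faithful, with essential image the diagrams sending $E$ to equivalences. One can then take for $E$ the set of all edges that become invertible in $\h K$.
\end{defi}

\begin{warn}
Also for functors of ordinary categories the word ``localization'' is meant in this sense, which is stronger than the $1$-categorical one.
\end{warn}

The map $\Delta^1\to\Delta^0$ is a localization. It follows from the definition that localizations are cofinal, and that they are stable under products with a simplicial set, under cobase change along monomorphisms, and under postcomposition with categorical equivalences. Moreover, a composite $qp$ of localizations is a localization provided that $p$ is surjective on edges.

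\begin{ex}\label{ex:cylinders}
If $K_0\to K_1$ is injective and $K_0\to K_2$ is arbitrary, the projection
\begin{equation*}
K_1\amalg_{K_0\times\{0\}}(K_0\times\Lambda^2_1)\amalg_{K_0\times\{2\}}K_2\to K_1\amalg_{K_0}K_2
\end{equation*}
from the double mapping cylinder is a localization. So is the projection from the telescope $\bigcup_nK_n\times\Delta^{\{n,n+1\}}$ to an increasing union $\bigcup_nK_n$. Indeed, in both cases the diagrams in $\Q$ inverting the edges in the cylinder direction form the standard model for the homotopy limit of the $\Q^{K_i}$. This agrees with the strict limit because monomorphisms induce categorical fibrations.
\end{ex}

We write $SK=\Delta\dn K$ for the category of simplices of $K$ and $\lambda\colon SK\to K$ for the last vertex map, which is natural in $K$ and surjective on edges. As an endofunctor of simplicial sets, $S$ preserves colimits and monomorphisms.

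\begin{thm}[Joyal]\label{thm:joyal}
For every simplicial set $K$ the map $\lambda\colon SK\to K$ is a localization. Consequently, so is $p\lambda$ for every localization $p$ with source $K$.
\begin{proof}
See \cite[Theorem~1.3]{stevenson}.
\end{proof}
\end{thm}

\begin{prop}[Hinich]\label{prop:hinich}
A map of cocartesian fibrations over a quasi-category that preserves cocartesian edges and is a localization on each fibre is a localization. In particular, a cocartesian fibration with weakly contractible fibres is a localization. The same holds for cartesian fibrations.
\begin{proof}
This follows from \cite[Proposition~2.1.4]{hinich}, with only the equivalences marked in the base.
\end{proof}
\end{prop}

\begin{defi}
A \emph{relative quasi-category} is a quasi-category $\C$ with a subcategory of \emph{weak equivalences} that contains all equivalences. A functor is \emph{homotopical} if it preserves weak equivalences. We give $\C^I$ the levelwise weak equivalences, and we view a plain quasi-category as a relative one whose weak equivalences are the equivalences.
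\end{defi}

We fix a strictly functorial localization $\gamma\colon\C\to L\C$ at the weak equivalences, by gluing a free-standing isomorphism onto each of them and then filling inner horns. It is bijective on objects, and $\h L\C$ is the strict $1$-categorical localization of $\h\C$. As $\gamma\times\Delta^1$ is again a localization, natural transformations and adjunctions between homotopical functors descend to the localizations.

\subsection{Derivators}
A \emph{prederivator} is a strict $2$-functor $\D\colon\cat{Cat}^\op\to\cat{CAT}$, and morphisms of prederivators are pseudonatural transformations. Every $X\in\D(I)$ has an underlying diagram $I\to\D(*)$, $i\mapsto X_i$. Our conventions agree with those of \cite{lenz}.

\begin{defi}
A prederivator $\D$ is a \emph{right derivator} if the following hold:
\begin{enumerate}
\item[(Der1)] $\D(\coprod_\alpha I_\alpha)\to\prod_\alpha\D(I_\alpha)$ is an equivalence for every small family $(I_\alpha)$.
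\item[(Der2)] A morphism $f$ of $\D(I)$ is invertible if all $f_i$ are.
\item[(Der3)] For every $u\colon J\to I$ the functor $u^*$ has a left adjoint $u_!$. For $I=*$ we denote it by $\colim_J$.
\item[(Der4)] The canonical map $\colim_{u\dn i}(X|_{u\dn i})\to(u_!X)_i$ is always invertible.
\end{enumerate}
\emph{Left derivators} are defined dually, and a \emph{derivator} is both.
\end{defi}

\begin{defi}
A prederivator $\D$ \emph{satisfies descent} if it satisfies (Der1) and the following hold for every localization $p\colon J\to I$ of small categories:
\begin{enumerate}
\item[(Loc1)] $p^*\colon\D(I)\to\D(J)$ is fully faithful.
\item[(Loc2)] If the underlying diagram of $X\in\D(J)$ inverts all arrows inverted by $p$, then $X$ lies in the essential image of $p^*$.
\end{enumerate}
\end{defi}

All these conditions are invariant under equivalences of prederivators.

\begin{constr}
For a relative quasi-category $\C$ and a quasi-category $\Q$ we set
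\begin{equation*}
\HOrel(\C)(I)=\h L(\C^I)\qquad\text{and}\qquad\HOinf(\Q)(I)=\h(\Q^I).
\end{equation*}
If $\C$ is an ordinary category, $\HOrel(\C)$ is its usual homotopy prederivator. We identify $\HOrel(\Q)$ with $\HOinf(\Q)$. The \emph{comparison functor} is
\begin{equation*}
\kappa_I=L(\gamma^I)\colon L(\C^I)\to L\big((L\C)^I\big)\simeq(L\C)^I.
\end{equation*}
It induces a strict morphism $\kappa\colon\HOrel(\C)\to\HOinf(L\C)$, strictly natural in $\C$.
\end{constr}

\begin{ex}\label{ex:quasi-descent}
$\HOinf(\Q)$ satisfies descent for every quasi-category $\Q$, by the definition of localizations and because $\h$ preserves products of quasi-categories.
\end{ex}

\begin{ex}
Lenz's counterexample is the poset $\C=(0\to1\gets2\to3)$ in which the middle arrow is the only non-trivial weak equivalence. Collapsing this arrow defines a localization $\C\to[2]$. The identity diagram of $\C$ does not descend along it, as there is no arrow $0\to3$. So $\HOrel(\C)$ violates (Loc2).
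\end{ex}

Finally, we will need Grothendieck's conjecture on basic localizers:

\begin{thm}[Cisinski]\label{thm:minimal}
Let $W$ be a class of functors between small categories with the following properties:
\begin{enumerate}
\item $W$ contains the identities, satisfies $2$-out-of-$3$, and contains $r$ whenever $ri=\id$ and $ir\in W$.
\item $W$ contains $K\to*$ whenever $K$ has a terminal object.
\item A functor $K'\to K$ over $E$ lies in $W$ if $K'\dn e\to K\dn e$ does for all $e\in E$.
\end{enumerate}
Then $W$ contains all weak homotopy equivalences.
\begin{proof}
See \cite[Th\'eor\`eme~2.2.11]{minimal}.
\end{proof}
\end{thm}

\section{Zig-zags and spans}

\subsection{Mapping spaces via zig-zags}
That mapping spaces in a localization can be described by zig-zags is due to Dwyer and Kan \cite{dk}; for quasi-categories see \cite{mazel-gee,ac}. We need a version in which the colimit over the shapes of zig-zags is \emph{filtered}, in the spirit of \cite{warn}, and we include a proof.

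\begin{constr}
Let $T_n$ be the poset
\begin{equation*}
0\to1\gets2\to\cdots\gets2n\to2n+1,
\end{equation*}
and let $Z_n(\C)\subset\C^{T_n}$ be the full subcategory of diagrams that send the backward arrows to weak equivalences. We write $Z_n^\C(x,y)$ for the fibre over $(x,y)$ of the evaluation $Z_n(\C)\to\C\times\C$ at the two ends. Inserting two identities in front of the last arrow gives monomorphisms $\iota\colon Z_n(\C)\to Z_{n+1}(\C)$ over $\C\times\C$, and we let $Z^\C_\infty(x,y)$ be the union of the $Z_n^\C(x,y)$.
\end{constr}

Note that the morphisms of $Z_n(\C)$ need not be levelwise weak equivalences.

\begin{prop}\label{prop:zigzag}
The maps
\begin{equation*}
Z_\infty^\C(x,y)\to Z_\infty^{L\C}(x,y)\gets Z_0^{L\C}(x,y)=\Map_{L\C}(x,y),
\end{equation*}
which are strictly natural in $(\C,x,y)$, are weak homotopy equivalences.
\begin{proof}
Fix $x$. Let $E_n\subset Z_n(\C)$ be the fibre over $x$ of evaluation at $0$, and define $P_n$ in the same way using $T_n\smallsetminus\{2n+1\}$. Let $q\colon E_n\to\C$ and $e\colon P_n\to\C$ be the evaluations at the last vertex. Then $E_n=P_n\times_\C\C^{\Delta^1}$, so $q$ is a cocartesian fibration whose cocartesian edges are those that become equivalences in $P_n$, cf.~\cite[Corollary~2.4.7.12]{htt}. These edges are preserved by $\iota$ and by $\gamma$.

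Passing to the homotopy types of the fibres, we get a sequence of functors $M_n\colon\C\to\SPC$ with $M_n(y)\simeq Z_n^\C(x,y)$. Let $M_\infty$ be its colimit. As $M_n$ is the left Kan extension of the point along $q$, we have $\Map(M_n,N)\simeq\lim_{E_n}Nq$ for every $N\colon\C\to\SPC$. We call $N$ \emph{local} if it inverts weak equivalences, and we call a map a \emph{local equivalence} if it is inverted by $\Map(\blank,N)$ for all local $N$.

\emph{Step 1: $M_0\to M_\infty$ is a local equivalence.} Appending an identity defines functors $a_n\colon P_n\to E_n$ and $b_n\colon E_n\to P_{n+1}$ over $\C$ with $\iota a_n=a_{n+1}b_na_n$. It therefore suffices to see that restriction along $a_n$ and $b_n$ does not change the limit of a local $N$. For $a_n$ this holds because it is left adjoint to the forgetful functor. The forgetful functor $r\colon P_{n+1}\to E_n$ is left adjoint to $b_n$, so $r^*\colon\lim Nq\to\lim Nqr$ is an equivalence, and hence so is its retraction $b_n^*$. Finally, the last arrow of a zig-zag gives a natural weak equivalence $e\Rightarrow qr$ that restricts to the identity along $b_n$. As $N$ is local, $b_n^*\colon\lim Ne\to\lim Nq$ is an equivalence as well.

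\emph{Step 2: $M_\infty$ is local.} Let $w\colon y\to y'$ be a weak equivalence. Put $V_n=Z_n^\C(x,y')$. Define $U_n$ like $V_n$, but with the last arrow replaced by a $2$-simplex whose edge $\Delta^{\{1,2\}}$ is $w$. Forgetting $y'$ is a trivial fibration $U_n\to Z_n^\C(x,y)$, and forgetting $y$ is a map $f\colon U_n\to V_n$ that models $M_n(w)$, compatibly with $\iota$.

Call the part of a diagram from the vertex $2n$ on its \emph{tail}. The tail of a diagram in $U_n$ is a $2$-simplex, and the tail of a diagram in $V_n$ forms together with $w$ a horn $\Lambda^2_2$. We can therefore specify maps by words in $0,1,2$: restrict this simplex or horn along the monotone map with the given values to obtain the new tail, and keep the rest of the diagram. In this notation $\iota$ is $(0,0,0,1,2)$ on $U_n$ and $(0,0,0,2)$ on $V_n$. We set
\begin{equation*}
d=(0,2,1,1,2)\colon V_n\to U_{n+1},\qquad c=(0,2,2,2)\colon V_n\to V_{n+1},
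\end{equation*}
so that $fd=(0,2,1,2)$. Pointwise inequalities of words give homotopies
\begin{equation*}
H\colon\iota\Rightarrow df\quad\text{on $U_n$},\qquad\iota\Rightarrow c\Leftarrow fd\quad\text{on $V_n$};
\end{equation*}
the maps and homotopies on $V_n$ are defined because they only involve simplices of $\Lambda^2_2$. On $U_n$ the whole $2$-simplex is available, and the chain $(0,0,0,2)\le(0,2,1,2)\le(0,2,2,2)$ gives a commutative triangle $\iota f\Rightarrow fdf\Rightarrow cf$ whose first edge is $fH$ and whose other edges come from the homotopies on $V_n$.

These homotopies show that $\colim U_n\to\colim V_n$ is bijective on $\pi_0$ and injective on all homotopy groups. Given $u\in U_n$ and $\beta\in\pi_k(V_n,fu)$, let $\alpha\in\pi_k(U_{n+1},\iota u)$ be obtained by transporting $d\beta$ back along $H(u)$. The triangle shows $f\alpha=\iota\beta$. So $M_\infty(w)$ is an equivalence.

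\emph{Step 3.} Every functor on $L\C$ is local, so Step~1 for $L\C$ shows that the right hand map of the proposition is a weak homotopy equivalence. By the Yoneda lemma and the full faithfulness of $\gamma^*$, the map $\Map_\C(x,\blank)\to\Map_{L\C}(x,\gamma(\blank))$ is a local equivalence. By $2$-out-of-$3$ the left hand map is then a component of a local equivalence between local functors, hence an equivalence.
\end{proof}
\end{prop}

\subsection{The homotopy theory of spans}
Fix small categories $A$ and $B$. We put $\cat{Span}=\cat{Cat}\dn(A\times B)$, viewed as a $1$-category, and write $(s,t)\colon J\to A\times B$ for its objects. Moreover, we put $\Prof=\Fun(A^\op\times B,\Spc)$.

\begin{constr}
For a simplicial set $T$ over $A\times B$ we define a diagram $\Pi T$ of simplicial sets on $A^\op\times B$ by
\begin{equation*}
\Pi T(a,b)=(a\dn A)\times_AT\times_B(B\dn b).
\end{equation*}
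For small $T$ we also view this as an object of $\Prof$. A map over $A\times B$ is a \emph{$\Pi$-equivalence} if $\Pi$ sends it to a levelwise weak homotopy equivalence. The one-point span at $(a,b)$ is sent to $A(\blank,a)\times B(b,\blank)$, which corepresents evaluation at $(a,b)$; we call these objects of $\Prof$ \emph{representable}.

Conversely, for $P\colon A^\op\times B\to\cat{Cat}$ let $\Gr P\in\cat{Span}$ be the two-sided Grothendieck construction. Its objects are triples $(a,b,z)$ with $z\in P(a,b)$, and a morphism to $(a',b',z')$ consists of $f\colon a\to a'$, $g\colon b\to b'$, and a map $g_*z\to f^*z'$. There are natural functors
\begin{align*}
\eta\colon J&\to\Gr\Pi J,&j&\mapsto\big(sj,tj,(\id,j,\id)\big),\\
\epsilon\colon\Pi\Gr P&\to P,&\big(f,(a',b',z),g\big)&\mapsto f^*g_*z,
\end{align*}
and $\epsilon\circ\Pi\eta=\id$.
\end{constr}

The functor $\Pi$ preserves colimits, monomorphisms, and products with a simplicial set. In particular, simplicial homotopy equivalences over $A\times B$ are $\Pi$-equivalences. So is every $\lambda\colon ST\to T$: by skeletal induction we may assume $T=\Delta^n$, and then $i\mapsto([i]\hookrightarrow[n])$ is a homotopy inverse over $\Delta^n$.

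\begin{lemma}\label{lemma:span-loc}
The maps $\eta$ are $\Pi$-equivalences, and $\Pi\colon\cat{Span}\to\Prof$ is a localization at the $\Pi$-equivalences. Moreover, every diagram $P_1\gets P_0\to P_2$ in $\Prof$ lifts to $\cat{Span}$ up to equivalence.
\begin{proof}
The component of $\epsilon$ at $(a,b)$ has the section $z\mapsto(\id,(a,b,z),\id)$, and the natural maps $(a',b',z)\gets(a,b',f^*z)\to(a,b,f^*g_*z)$ show that this is a homotopy inverse. Hence $\eta$ is a $\Pi$-equivalence, and $\Pi$ and $\Gr$ induce inverse equivalences between the localizations of $\cat{Span}$ and $\Fun(A^\op\times B,\cat{Cat})$. By means of $\lambda$, the nerve and $S$ similarly induce inverse equivalences between the latter and the localization of $\Fun(A^\op\times B,\cat{sSet})$. It remains to recall that $\Fun(E,\cat{sSet})\to\Fun(E,\Spc)$ is a localization for every small category $E$, cf.~\cite[Proposition~1.3.4.25]{ha}. For the last statement we apply this to $E=A^\op\times B\times(1\gets0\to2)$ and then use $\Gr\circ S$.
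\end{proof}
\end{lemma}

\begin{defi}
A functor $H\colon\cat{Span}^\op\to\SPC$ is \emph{invariant} if it inverts $\Pi$-equivalences. We identify invariant functors with functors $\Prof^\op\to\SPC$. Left Kan extension along $\Pi$ provides for every $H$ an initial map $H\to H^+$ to an invariant functor.
\end{defi}

\begin{rk}\label{rk:pi0}
Comparing universal properties, $\pi_0H\to\pi_0(H^+)$ is the initial map from $\pi_0H$ to an invariant functor with values in (large) sets. In particular, it is bijective if $\pi_0H$ is invariant.
\end{rk}

\begin{lemma}\label{lemma:invariance}
Assume that $H\colon\cat{Span}^\op\to\SPC$ inverts the maps $\eta$, and all maps of spans whose underlying functor is a localization. Then $H$ is invariant.
\begin{proof}
By naturality of $\eta$ it suffices to show that $H\circ\Gr$ inverts every levelwise weak homotopy equivalence $u\colon P'\to P$ in $\Fun(A^\op\times B,\cat{Cat})$.

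The projection $\Gr P\to A$ is a cartesian fibration, and its fibre over $a$ is the cocartesian fibration classified by $P(a,\blank)$. Two applications of Proposition~\ref{prop:hinich} thus show that $\Gr$ sends levelwise localizations to localizations. Hence $H\circ\Gr$ inverts them.

Now let $E=\textup{Ex}^\infty P$ and $R=P'\times_EE^{\Delta^1}\times_EP$, formed levelwise. As $R\to P'\times P$ is a Kan fibration, both projections $R\to P'$ and $R\to P$ are cocartesian fibrations. Their fibres are homotopy fibres of the weak homotopy equivalences $P\to E$ and $P'\to E$, respectively. So both are localizations, and by Theorem~\ref{thm:joyal} so are the functors $SR\to P'$ and $SR\to P$. Constant paths define a map $P'\to R$, and the composites
\begin{equation*}
SP'\to SR\to P'\qquad\text{and}\qquad SP'\to SR\to P
\end{equation*}
are $\lambda$ and $u\lambda$. The first shows that $H\circ\Gr$ inverts $SP'\to SR$, and then the second shows that it inverts $u$.
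\end{proof}
\end{lemma}

\begin{lemma}\label{lemma:representable}
Let $T$ be a small simplicial set over $A\times B$ and let $h_T=\Hom_{A\times B}(\blank,T)$. Then the natural map $h_T\to\Map_\Prof(\Pi(\blank),\Pi T)$ exhibits its target as $h_T^+$.
\begin{proof}
If $T$ is a category, this is the Yoneda lemma. In general, $h_T$ is the colimit of the $h_J$ over the category $\mathscr E$ of small categories $J$ with a map to $T$. So $h_T^+$ is the colimit over $\mathscr E$ of $J\mapsto\Map_\Prof(\blank,\Pi J)$. This diagram factors through the localization $\ell\colon\mathscr E\to L\mathscr E$ at the $\Pi$-equivalences, and $\ell$ is cofinal. As $\lambda\colon ST\to T$ is a $\Pi$-equivalence, it suffices to show that $ST$ is terminal in $L\mathscr E$.

We have natural maps $J\gets SJ\to ST$ in $\mathscr E$, the first of which is inverted by $\ell$. They induce a natural transformation $\xi$ from the identity of $L\mathscr E$ to the constant functor at $ST$. For $J=ST$ the second map is a $\Pi$-equivalence too, by $2$-out-of-$3$. So $\xi_{ST}$ is invertible in $\h L\mathscr E$. It is also idempotent by naturality, hence the identity. Thus $\xi$ is the unit of an adjunction exhibiting $ST$ as terminal.
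\end{proof}
\end{lemma}

\subsection{Detecting equivalences without base points}
A map of spaces that is bijective on free homotopy classes of maps from finite complexes need not be an equivalence \cite{heller}. It is one if it is in addition surjective on fundamental groups, cf.~\cite{mms}. The next lemma says that for maps out of a corepresentable functor the missing surjectivity can be extracted from non-constant diagrams.

\begin{lemma}\label{lemma:whitehead}
Let $\C$ be a relative quasi-category, let $x\in\C$, and let $\varphi\colon M\to N$ be a map of functors $\C\to\SPC$, where $M=\Map_{L\C}(x,\gamma(\blank))$. Assume that
\begin{equation*}
\pi_0\lim\nolimits_KMY\to\pi_0\lim\nolimits_KNY
\end{equation*}
is bijective for every finite poset $K$ and every $Y\colon K\to\C$. Then $\varphi$ is an equivalence.
\begin{proof}
Let $y\in\C$ and $f\in M(y)$. We first show that $\pi_1(M(y),f)\to\pi_1(N(y),\varphi f)$ is surjective.

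Represent $f$ by a zig-zag $Y\colon T_n\to\C$ from $x$ to $y$, and put $U=\lim MY$ and $V=\lim NY$. As $M$ inverts the backward arrows, the projection $U\to M(x)$ is an equivalence. Let $u\in U$ correspond to $\id_x$; we may assume that its image in $M(y)$ is $f$. The group $\pi_1(U,u)$ is abelian, because $M(x)$ is an H-space with unit $\id_x$.

Every finite complex has the homotopy type of a finite poset $K$. So the assumption for the posets $T_n\times K$ shows that $U\to V$ is bijective on free homotopy classes of maps from finite complexes. Testing with a point and with $S^1\vee S^1$, we see that any two elements of $\pi_1(V,\varphi u)$ are simultaneously conjugate into the image of $\pi_1(U,u)$. Hence $\pi_1(V,\varphi u)$ is abelian, and $\pi_1(U,u)$ surjects onto it.

Now let $K$ be obtained by identifying the last vertex of $T_n$ with a maximal element of the four-element poset modelling $S^1$, and extend $Y$ constantly over the circle. The nerve of $K$ is the wedge of the two nerves, so the assumption says that
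\begin{equation*}
U\times_{M(y)}M(y)^{S^1}\to V\times_{N(y)}N(y)^{S^1}
\end{equation*}
is bijective on $\pi_0$. Let $\beta$ be a loop at $\varphi f$. Then there is a path from $(\varphi u,\beta)$ to some $(\varphi u',\varphi\alpha)$, and since $\pi_0U\to\pi_0V$ is injective we may assume $u'=u$. This path exhibits $\beta$ as the conjugate of $\varphi\alpha$ by the image of an element of $\pi_1(V,\varphi u)$. That element lifts to $\pi_1(U,u)$, so $\beta$ lifts to $\pi_1(M(y),f)$ as desired.

Finally, the assumption for constant diagrams says that $M(y)\to N(y)$ is bijective on $\pi_0$ and on free homotopy classes of maps from spheres. A based sphere that is freely null-homotopic is null-homotopic, so $\varphi$ is injective on all $\pi_k$. Moreover, every element of $\pi_k(N(y),\varphi f)$ lies in the image up to the action of $\pi_1(N(y),\varphi f)$, and hence lies in the image by the above.
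\end{proof}
\end{lemma}

\section{The comparison result}
Throughout this section $\C$ is a relative quasi-category.

\subsection{Mapping spaces as functors of a span}
Here we make no assumptions on $\C$.

\begin{constr}\label{constr:fg}
Given diagrams $X\colon A\to\C$ and $Y\colon B\to\C$ on small categories, we define $F\colon\cat{Span}^\op\to\SPC$ by
\begin{equation*}
F(J)=\Map_{L(\C^J)}(Xs,Yt).
\end{equation*}
The same construction for $L\C$, $\gamma X$, and $\gamma Y$ gives a functor $G$ with a natural equivalence $G(J)\simeq\Map_{(L\C)^J}(\gamma Xs,\gamma Yt)$. The comparison functors induce a map $\kappa\colon F\to G$, which is an equivalence on one-point spans.
\end{constr}

\begin{lemma}\label{lemma:g}
The functors $F$ and $G$ invert the maps $\eta$. Moreover, $G$ is invariant and turns small colimits in $\Prof$ into limits.
\begin{proof}
The objects of $\Gr\Pi J$ are triples $(a\to sj,j,tj\to b)$. So $\eta$ factors through the span $J'$ of pairs $(j,tj\to b)$, which lies over $A\times B$ via $(sj,b)$. The inclusion $i\colon J\to J'$ is left adjoint to the projection $r$, with $ri=\id$. Hence $r^*\dashv i^*$ with trivial unit, also after localizing, and
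\begin{equation*}
i^*\colon\Map_{L(\C^{J'})}(r^*X',Y')\to\Map_{L(\C^J)}(X',i^*Y')
\end{equation*}
is an equivalence for all $X'$ and $Y'$. Taking $X'=Xs$ shows that $F$ inverts $i$. The argument for $J'\to\Gr\Pi J$ is dual. The same applies to $G$, which is therefore invariant by Lemma~\ref{lemma:invariance}.

As $\Pi$ preserves coproducts, $G$ turns coproducts in $\Prof$ into products, and it remains to consider pushouts. By Lemma~\ref{lemma:span-loc} we may start from a diagram $J_1\gets J_0\to J_2$ in $\cat{Span}$. Let $J$ be its covariant Grothendieck construction, with the induced functor to $A\times B$, and let $U_i\subset J$ be the full subcategory spanned by $J_0$ and $J_i$. As simplicial sets $J=U_1\amalg_{J_0}U_2$, and the retractions $U_i\to J_i$ are homotopy equivalences over $A\times B$. So $\Pi$ sends this square to the given pushout in $\Prof$. On the other hand, $(L\C)^{(\blank)}$ sends it to a homotopy pullback of quasi-categories, so $G$ sends it to a pullback of spaces.
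\end{proof}
\end{lemma}

In particular $\kappa$ factors through $F^+$. The following is the key step.

\begin{prop}\label{prop:left-exact}
The functor $F^+$ turns finite colimits in $\Prof$ into limits, and $F\to F^+$ is an equivalence on one-point spans.
\begin{proof}
Let $\mathscr Z_n$ be the pullback of $Z_n(\C)\to\C\times\C$ along $X\times Y$, and let $\mathscr Z=\bigcup_n\mathscr Z_n$. Then $Z_n^{\C^J}(Xs,Yt)$ is the simplicial set $\Fun_{A\times B}(J,\mathscr Z_n)$ of maps over $A\times B$. Let $T$ range over the directed set of small simplicial subsets of $\mathscr Z$ that are contained in some $\mathscr Z_n$. Proposition~\ref{prop:zigzag} for the relative quasi-categories $\C^J$ gives an equivalence, natural in $J$,
\begin{equation*}
F(J)\simeq\colim_T\Fun_{A\times B}(J,T).
\end{equation*}
The set of $k$-simplices of $\Fun_{A\times B}(J,T)$ is $h_{T(k)}(J)$, where
\begin{equation*}
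T(k)=T^{\Delta^k}\times_{(A\times B)^{\Delta^k}}(A\times B).
\end{equation*}
Every simplicial set is the homotopy colimit of its sets of simplices, so that $F\simeq\colim_T\colim_{[k]\in\Delta^\op}h_{T(k)}$. The diagonal $T\to T(k)$ is a simplicial homotopy equivalence over $A\times B$. Hence Lemma~\ref{lemma:representable} yields
\begin{equation*}
F^+\simeq\colim_T\colim_{[k]}\Map_\Prof\big(\blank,\Pi T(k)\big)\simeq\colim_T\Map_\Prof(\blank,\Pi T).
\end{equation*}
Filtered colimits of spaces commute with finite limits, which proves the first claim.

For the second, write $T_{a,b}$ for the fibre of $T$ over $(a,b)$. On the corresponding one-point span, $F\to F^+$ is the colimit over $T$ and $[k]$ of the inclusions
\begin{equation*}
\big((T_{a,b})^{\Delta^k}\big)_0\to(T_{a,b})^{\Delta^k}\to\Pi\big(T(k)\big)(a,b).
\end{equation*}
The first map becomes an equivalence in the colimit over $[k]$. Indeed, it is the inclusion of the part $l=0$ into the bisimplicial set $\Hom(\Delta^k\times\Delta^l,T_{a,b})$, and for fixed $l$ this is the homotopy equivalence $T_{a,b}\to(T_{a,b})^{\Delta^l}$. The second map is equivalent, via the diagonals, to the one for $k=0$. Passing to the colimit over $T$, it thus suffices to show that each inclusion $(\mathscr Z_n)_{a,b}\to\Pi\mathscr Z_n(a,b)$ is a weak homotopy equivalence.

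Let $E=(a\dn A)\times_A\mathscr Z_n$. The inclusion factors as
\begin{equation*}
(\mathscr Z_n)_{a,b}\to(a\dn A)\times_A(\mathscr Z_n)_b=E_b\to E\times_B(B\dn b).
\end{equation*}
Splitting off the last arrow of a zig-zag as in the proof of Proposition~\ref{prop:zigzag} shows that $E\to B$ is a cocartesian fibration. Splitting off the first arrow shows that $(\mathscr Z_n)_b\to A$ is a cartesian fibration. So the first inclusion has a right adjoint and the second has a left adjoint, and both are weak homotopy equivalences.
\end{proof}
\end{prop}

\begin{cor}\label{cor:finite}
Let $K$ be a finite poset.
\begin{enumerate}
\item If $A=B=K$, then $F^+\to G$ is an equivalence on the diagonal span $K$.
\item If $\HOrel(\C)$ satisfies \textup{(Loc1)}, then $\h\kappa_K\colon\h L(\C^K)\to\h\big((L\C)^K\big)$ is fully faithful.
\end{enumerate}
\begin{proof}
By Lemma~\ref{lemma:g} and Proposition~\ref{prop:left-exact}, $F^+\to G$ is an equivalence on representables, and hence on their finite colimits. Now $\Pi K(a,b)$ is contractible for $a\le b$ and empty otherwise. So $\Pi K$ is a colimit of representables indexed by the finite poset of pairs $a\le b$, which proves (1).

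Under (Loc1), Lemmas~\ref{lemma:g} and~\ref{lemma:invariance} show that $\pi_0F$ is invariant. Hence $\pi_0F(K)\cong\pi_0F^+(K)\cong\pi_0G(K)$ for all $X,Y\colon K\to\C$, by Remark~\ref{rk:pi0} and (1).
\end{proof}
\end{cor}

\subsection{Full faithfulness}
We now lift the axioms from homotopy categories to quasi-categories.

\begin{lemma}\label{lemma:promotion}
Assume that $\HOrel(\C)$ satisfies \textup{(Der1)} and \textup{(Loc1)}. Then the functors
\begin{equation*}
p^*\colon L(\C^I)\to L(\C^J)\qquad\text{and}\qquad L\big(\C^{\coprod_\alpha I_\alpha}\big)\to\prod\nolimits_\alpha L(\C^{I_\alpha})
\end{equation*}
are fully faithful for every localization $p\colon J\to I$ of small categories and every small family $(I_\alpha)$ of small categories.
\begin{proof}
Write $\D=\HOrel(\C)$. As localizations are stable under products with $I$, also $\HOrel(\C^I)\cong\D(I\times\blank)$ satisfies (Loc1). For a finite poset $K$, an object $X\in\C^I$, and a diagram $Y\colon K\to\C^I$, Corollary~\ref{cor:finite} for $\C^I$ therefore gives a bijection
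\begin{equation*}
\Hom_{\D(I\times K)}(\pr^*X,Y)\cong\pi_0\lim\nolimits_{k\in K}\Map_{L(\C^I)}(X,Y_k),
\end{equation*}
natural in $I$. So (Loc1) for $p\times K$ shows that the map
\begin{equation*}
\Map_{L(\C^I)}(X,\blank)\to\Map_{L(\C^J)}\big(p^*X,p^*(\blank)\big)
\end{equation*}
of functors on $\C^I$ satisfies the assumption of Lemma~\ref{lemma:whitehead}. It is thus an equivalence. The second functor is treated in the same way, using (Der1) for the family $(I_\alpha\times K)$ and the fact that $\pi_0\lim_K$ preserves products.
\end{proof}
\end{lemma}

\begin{thm}\label{thm:ff}
The following are equivalent:
\begin{enumerate}
\item $\kappa_I$ is fully faithful for every small category $I$.
\item $\h\kappa_I$ is fully faithful for every small category $I$.
\item $\HOrel(\C)$ satisfies \textup{(Der1)} and \textup{(Loc1)}.
\end{enumerate}
\begin{proof}
Clearly (1) implies (2). By Example~\ref{ex:quasi-descent}, (2) implies (3), since the functor in (Der1) is bijective on objects for $\HOrel(\C)$.

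Assume (3), let $X,Y\colon I\to\C$, and apply Construction~\ref{constr:fg} with $A=B=I$. By Lemmas~\ref{lemma:promotion}, \ref{lemma:g}, and~\ref{lemma:invariance} the functor $F$ is invariant, i.e.~$F\simeq F^+$. As a functor on $\Prof^\op$ it turns pushouts into pullbacks by Proposition~\ref{prop:left-exact}, and small coproducts into products by Lemma~\ref{lemma:promotion}. The same is true of $G$, and $\kappa\colon F\to G$ is an equivalence on representables. These generate $\Prof$ under pushouts and small coproducts, so $\kappa$ is an equivalence. Evaluating at the diagonal span $I$ proves (1).
\end{proof}
\end{thm}

\subsection{Rectifying diagrams}
In this subsection we assume that $\HOrel(\C)$ satisfies descent, so that all $\kappa_I$ are fully faithful. We call a diagram $Y\colon I\to L\C$ on a small category \emph{rectifiable} if it is equivalent to $\gamma X$ for some $X\colon I\to\C$.

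If $p\colon J\to I$ is a localization of small categories and $Yp\simeq\gamma X$, then (Loc2) provides $X'\colon I\to\C$ with $Yp\simeq\gamma X'p$, and hence $Y\simeq\gamma X'$. So $Y$ is rectifiable if and only if $Yp$ is. By Theorem~\ref{thm:joyal} the following therefore extends the above notion:

\begin{defi}
A diagram $Y\colon K\to L\C$ on a small simplicial set is \emph{rectifiable} if $Y\lambda\colon SK\to L\C$ is.
\end{defi}

Rectifiable diagrams are closed under equivalences, disjoint unions, and restriction along arbitrary maps of small simplicial sets. Applying the above observation to $p\lambda$, we moreover get:

\begin{lemma}\label{lemma:descent}
Let $p\colon K\to I$ be a localization from a small simplicial set to a small category, and let $Y\colon I\to L\C$. If $Yp$ is rectifiable, then so is $Y$.\qed
\end{lemma}

\begin{lemma}\label{lemma:simplex}
Every diagram $Y\colon\Delta^k\to L\C$ is rectifiable.
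\begin{proof}
Represent the edges of the spine by zig-zags and concatenate these to a diagram $X\colon T\to\C$ on a $1$-dimensional simplicial set. Collapsing the backward edges turns $T$ into the spine of some $\Delta^m$, so we get a localization $p\colon T\to\Delta^m$ and an equivalence $\gamma X\simeq Y'p$ for some $Y'$. By Lemma~\ref{lemma:descent}, $Y'$ is rectifiable. A simplex in a quasi-category is determined up to equivalence by the image of its spine in the homotopy category, so $Y$ is equivalent to a face of $Y'$.
\end{proof}
\end{lemma}

Two rectifications of the same diagram are isomorphic in the homotopy category, but we do not know that they are joined by a zig-zag of weak equivalences. We therefore glue along an arbitrary zig-zag and use descent twice.

\begin{lemma}\label{lemma:union}
Let a small simplicial set $K$ be the union of simplicial subsets $K_1$ and $K_2$. Then $Y\colon K\to L\C$ is rectifiable if its restrictions to $K_1$ and $K_2$ are.
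\begin{proof}
Put $I=SK$, $U=SK_1$, $V=SK_2$, and $O=U\cap V$, and replace $Y$ by $Y\lambda$. Then $U$ and $V$ are sieves covering $I$, so $I=U\amalg_OV$ as simplicial sets. For a simplicial set $T$ with distinct first and last vertices we write
\begin{equation*}
I(T)=U\amalg_O(O\times T)\amalg_OV,
\end{equation*}
gluing along these vertices. The projection $\pi\colon I(\Delta^1)\to I$ is a cobase change of $O\times\Delta^1\to O$, hence a localization. By Lemma~\ref{lemma:descent} it suffices to rectify $Y\pi$.

A diagram $I(\Delta^1)\to L\C$ is a triple of diagrams on $U$ and $V$ and a morphism between their restrictions to $O$. Two triples are equivalent if there are equivalences on $U$ and $V$ that intertwine the two morphisms in $\h((L\C)^O)$. So $Y\pi$ is equivalent to a triple $(\gamma X_U,\gamma X_V,\alpha)$. As $\h\kappa_O$ is full, $\alpha$ is represented by a zig-zag $T_n\to\C^O$ from $X_U|_O$ to $X_V|_O$. Together with $X_U$ and $X_V$ it defines a diagram $X\colon I(T_n)\to\C$.

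Let $m=n+1$. Collapsing the backward edges gives a localization $T_n\to\Delta^m$, hence a localization $p\colon I(T_n)\to I(\Delta^m)$, and $\gamma X\simeq Y'p$ for some $Y'$. This equivalence identifies $\alpha$ with the composite of the $m$ morphisms of $\h((L\C)^O)$ determined by $Y'$. Therefore the restriction of $Y'$ to $I(\Delta^{\{0,m\}})$ is equivalent to $Y\pi$, and it suffices to rectify $Y'$. This follows from Lemma~\ref{lemma:descent} once we find a categorical equivalence from $I(\Delta^m)$ to a small category, over which $Y'$ then extends up to equivalence.

Let $I'\subset I\times[m]$ be the full subcategory spanned by $U\times\{0\}$, $O\times[m]$, and $V\times\{m\}$, and let $I''$ be spanned by the last two. If a simplex of $I'$ has a vertex $(u,0)$ with $u\notin O$, then it lies in $U\times\{0\}$, because $V$ is a sieve. So $I'=U\amalg_OI''$ as simplicial sets, and $I(\Delta^m)\to I'$ is a cobase change of
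\begin{equation*}
(O\times\Delta^m)\cup(V\times\{m\})\hookrightarrow I''.
\end{equation*}
This is a map over $V$. By skeletal induction it suffices to see that its base change along every simplex of $V$ is a categorical equivalence. As $O$ is a sieve, such a simplex is a join $\sigma\star\tau$ of possibly empty simplices, where $\sigma$ is the preimage of $O$. The base change is
\begin{equation*}
(\sigma\times\Delta^m)\cup\big((\sigma\times\{m\})\star\tau\big)\hookrightarrow(\sigma\times\Delta^m)\star\tau,
\end{equation*}
which is inner anodyne by \cite[Lemma~2.1.2.3]{htt}, since $\sigma\times\{m\}\to\sigma\times\Delta^m$ is right anodyne.
\end{proof}
\end{lemma}

We conclude with the cylinder and telescope argument familiar from Brown representability.

\begin{prop}\label{prop:rectify}
Every diagram $Y\colon K\to L\C$ on a small simplicial set is rectifiable.
\begin{proof}
Assume first that $K$ is a pushout $K_1\amalg_{K_0}K_2$ along a monomorphism, or an increasing union $\bigcup_nK_n$, and that all restrictions $Y|_{K_i}$ are rectifiable. We claim that $Y$ is rectifiable. Both presentations are stable under base change along $\lambda\colon SK\to K$, so we may assume that $K$ is a category. By Lemma~\ref{lemma:descent} it then suffices to rectify the restriction of $Y$ to the double mapping cylinder, respectively the telescope, of Example~\ref{ex:cylinders}. The former is the union of two mapping cylinders, whose maps to $K$ factor through $K_1$ and $K_2$. The latter is the union of $\coprod_{n\text{ even}}K_n\times\Delta^{\{n,n+1\}}$ and $\coprod_{n\text{ odd}}K_n\times\Delta^{\{n,n+1\}}$. In both cases the claim follows from Lemma~\ref{lemma:union}.

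The proposition now follows from Lemma~\ref{lemma:simplex} by induction over the skeleta of $K$ and passage to their union.
\end{proof}
\end{prop}

\subsection{The main theorem}
We drop the assumption of the previous subsection.

\begin{thm}\label{thm:main}
For a relative quasi-category $\C$ the following are equivalent:
\begin{enumerate}
\item $\kappa_I\colon L(\C^I)\to(L\C)^I$ is an equivalence for every small category $I$.
\item $\kappa\colon\HOrel(\C)\to\HOinf(L\C)$ is an equivalence of prederivators.
\item $\HOrel(\C)\simeq\HOinf(\Q)$ for some quasi-category $\Q$.
\item $\HOrel(\C)$ satisfies descent.
\end{enumerate}
\begin{proof}
A levelwise equivalence of prederivators is an equivalence, so (1) implies (2), which trivially implies (3). By Example~\ref{ex:quasi-descent}, (3) implies (4). Under (4), each $\kappa_I$ is fully faithful by Theorem~\ref{thm:ff} and essentially surjective by Proposition~\ref{prop:rectify}.
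\end{proof}
\end{thm}

\section{Applications}
We first show that every right derivator satisfies (Loc1). For two-sided derivators this is a consequence of the known description of homotopy exact squares, cf.~\cite[Section~3]{gps}. We need an argument that uses only left Kan extensions.

Let $\D$ be a right derivator. A functor $v\colon N'\to N$ and a morphism $X'\to v^*X$ induce a map $\colim_{N'}X'\to\colim_NX$, compatibly with composition. We omit evident restrictions from the notation.

\begin{lemma}\label{lemma:fibrewise}
In this situation let $q\colon N\to E$ be a functor such that the map $\colim_{qv\dn e}X'\to\colim_{q\dn e}X$ is invertible for all $e\in E$. Then $(qv)_!X'\to q_!X$ and $\colim_{N'}X'\to\colim_NX$ are invertible. If $q$ and $qv$ are cocartesian fibrations, the slices may be replaced by the fibres.
\begin{proof}
The first map is invertible by (Der2) and (Der4), and the second arises from it by applying $\colim_E$. For a cocartesian fibration the inclusion of a fibre into the slice is a right adjoint, and restriction along a right adjoint does not change colimits, by $2$-functoriality of $\D$.
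\end{proof}
\end{lemma}

The next proof is modelled on that of Quillen's Theorem~A \cite{quillen}.

\begin{lemma}\label{lemma:cofinal}
Let $u\colon K'\to K$ and $s\colon K\to A$ be functors of small categories such that $a\dn su\to a\dn s$ is a weak homotopy equivalence for every $a\in A$. Then $\colim_{K'}(su)^*X\to\colim_Ks^*X$ is invertible for every $X\in\D(A)$.
\begin{proof}
The functors that induce isomorphisms on the colimits of all constant diagrams form a class as in Theorem~\ref{thm:minimal}: the first condition holds by functoriality, the second because the inclusion of a terminal object is a right adjoint, and the third by Lemma~\ref{lemma:fibrewise}. This settles the case $A=*$.

In general, let $E$ be the category of arrows $a\to b$ of $A$, where a morphism from $a\to b$ to $a'\to b'$ is a factorization $a\to a'\to b'\to b$ of the former through the latter. Let $N_K\to E$ be the cocartesian fibration classified by $(a\to b)\mapsto b\dn s$, so that the objects of $N_K$ are strings $a\to b\to sk$. Let $\sigma\colon N_K\to A$ and $\rho\colon N_K\to K$ pick out $a$ and $k$. Composition defines $\theta\colon\sigma\Rightarrow s\rho$, and we get a commutative square
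\begin{equation*}
\begin{tikzcd}
\colim_{N_{K'}}\sigma^*X\arrow[r]\arrow[d]&\colim_{N_K}\sigma^*X\arrow[d]\\
\colim_{K'}(su)^*X\arrow[r]&\colim_Ks^*X.
\end{tikzcd}
\end{equation*}
The diagram $\sigma^*X$ is constant on the fibres over $E$. So the top map is invertible by Lemma~\ref{lemma:fibrewise} and the case $A=*$. It remains to treat the vertical maps, and it suffices to consider the right one.

The functor $\rho$ is a cocartesian fibration. Its fibre over $k$ is the category $R$ of strings $a\to b\to c$ with $c=sk$ fixed. By Lemma~\ref{lemma:fibrewise} we have to show that
\begin{equation*}
\Hom(X_c,y)\to\Hom_{\D(R)}(\sigma^*X,\const y),\qquad f\mapsto(\const f)\circ\theta^*,
\end{equation*}
is bijective for all $y\in\D(*)$. Evaluation at the object $o=(c=c=c)$ is a retraction. Let $e\colon R\to R$ send $a\to b\to c$ to $a\to c=c$. There are natural transformations $\id\Leftarrow e\Rightarrow\const o$, which $\sigma$ sends to the identity and to $\theta$, respectively. They act trivially on $\const y$. For any $\xi\colon\sigma^*X\to\const y$, naturality thus gives $\xi=e^*\xi=(\const\xi_o)\circ\theta^*$, as desired.
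\end{proof}
\end{lemma}

\begin{prop}\label{prop:loc1}
Every right derivator satisfies \textup{(Loc1)}.
\begin{proof}
Let $p\colon J\to I$ be a localization. By (Der2) and (Der4), the counit $p_!p^*X\to X$ is invertible if $\colim_{p\dn i}X\to\colim_{I\dn i}X\cong X_i$ is invertible for every $i\in I$. By Lemma~\ref{lemma:cofinal} it suffices that each functor $a\dn p\dn i\to a\dn I\dn i$, from the category of strings $a\to pj\to i$ to the category of all strings $a\to i'\to i$, is a weak homotopy equivalence. But this functor models the value at $i$ of the counit $p_!p^*I(a,\blank)\to I(a,\blank)$ in $\Spc^I$, which is an equivalence as $p^*\colon\Spc^I\to\Spc^J$ is fully faithful.
\end{proof}
\end{prop}

\begin{thm}\label{thm:derivator}
Let $\C$ be a relative quasi-category. Then $\HOrel(\C)$ is a right (resp.~left) derivator if and only if $L\C$ is cocomplete (resp.~complete) and $\kappa_I\colon L(\C^I)\to(L\C)^I$ is an equivalence for every small category $I$.
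\begin{proof}
By duality it suffices to consider right derivators. The `if' part holds because the homotopy prederivator of a cocomplete quasi-category is a right derivator \cite[Corollary~4.1]{lenz}. So assume that $\D=\HOrel(\C)$ is a right derivator. By Proposition~\ref{prop:loc1} and Theorem~\ref{thm:ff} all $\kappa_I$ are fully faithful.

We verify (Loc2). Let $p\colon J\to I$ be a localization and let $X\in\D(J)$ invert the arrows inverted by $p$. Then $\kappa X\cong p^*Y$ for some $Y\colon I\to L\C$, and the image of the unit $X\to p^*p_!X$ under $\kappa$ corresponds to $p^*\theta$ for a unique $\theta\colon Y\to\kappa(p_!X)$ in $\h((L\C)^I)$. As $\kappa$ is a morphism of prederivators, we have for all $i\in I$ and $y\in\C$ a commutative square
\begin{equation*}
\begin{tikzcd}
\Hom\big((p_!X)_i,y\big)\arrow[r,"\theta_i^*"]\arrow[d]&\Hom(Y_i,y)\arrow[d]\\
\Hom_{\D(p\dn i)}(X,\const y)\arrow[r,"\kappa"']&\Hom_{\h((L\C)^{p\dn i})}(Yp,\const y).
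\end{tikzcd}
\end{equation*}
The left map is bijective by (Der4), and the bottom map by full faithfulness. The right map is obtained from the unit $N\to p_*p^*N$ of the presheaf $N=\Map_{L\C}(Y(\blank),y)$ by evaluating at $i$ and applying $\pi_0$, so it is bijective as $p$ is a localization. Hence all $\theta_i$ are invertible, and so are $\theta$ and $X\to p^*p_!X$. Thus $\D$ satisfies descent, and all $\kappa_I$ are equivalences by Theorem~\ref{thm:main}.

It remains to show that $\Q=L\C$ is cocomplete; we may now identify $\D$ with $\HOinf(\Q)$. Let $X\colon I\to\Q$, let $c=\colim_IX$ be its colimit in the sense of $\D$, and choose a cocone representing the unit $X\to\const c$. It induces
\begin{equation*}
\varphi\colon\Map_\Q(c,\blank)\to\Map_{\Q^I}\big(X,\const(\blank)\big).
\end{equation*}
For a finite poset $K$ and $Y\colon K\to\Q$, the map $\pi_0\lim_K\varphi Y$ is
\begin{equation*}
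\Hom_{\D(K)}(\const c,Y)\to\Hom_{\D(I\times K)}(\pr_I^*X,\pr_K^*Y).
\end{equation*}
This is bijective because $(\pr_K)_!\pr_I^*X\to\const c$ is invertible by Lemma~\ref{lemma:fibrewise}. So $\varphi$ is an equivalence by Lemma~\ref{lemma:whitehead}. Therefore $\Q$ has colimits indexed by all small categories, and hence all small colimits.
\end{proof}
\end{thm}

\begin{ex}
If $\C$ is an ABC cofibration category in the sense of \cite{lenz}, then $\HOrel(\C)$ is a right derivator by \cite[Corollaire~6.21]{derivables}. Theorem~\ref{thm:derivator} thus gives an equivalence $\HOrel(\C)\to\HOinf(L\C)$, strictly natural in all homotopical functors. As the quasi-category of frames of a cofibration category is equivalent to its localization \cite{frames}, this recovers the equivalence of \cite{lenz}, together with its refinement \cite[Theorem~7.9.8]{hcha} for such $\C$.
\end{ex}

Recall that $\D$ is \emph{strong} if the partial underlying diagram functor $\D(A\times E)\to\D(A)^E$ is full and essentially surjective for every small category $A$ and every free category $E$ on a small quiver.

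\begin{cor}
For a right derivator $\D$ the following are equivalent:
\begin{enumerate}
\item $\D\simeq\HOrel(\C)$ for a cofibration category $\C$.
\item $\D\simeq\HOrel(\C)$ for a category with weak equivalences $\C$.
\item $\D\simeq\HOrel(\C)$ for a relative quasi-category $\C$.
\item $\D\simeq\HOinf(\Q)$ for a cocomplete quasi-category $\Q$.
\end{enumerate}
In this case $\D$ is strong.
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are trivial, and $(3)\Rightarrow(4)$ is Theorem~\ref{thm:derivator}. Every cocomplete quasi-category is equivalent to the quasi-category of frames of a cofibration category \cite[Theorem~4.9]{szumilo}, so $(4)\Rightarrow(1)$ by the previous example. Finally, $\HOinf(\Q)$ is always strong \cite[Proposition~4.4]{lenz}.
\end{proof}
\end{cor}

In particular, the non-strong derivators of Lagkas-Nikolos \cite[Example~5.5]{lagkas} do not come from any category with weak equivalences.

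Our last result holds even if descent fails.

\begin{thm}\label{thm:whitehead}
Let $f\colon\C\to\C'$ be a homotopical functor of arbitrary relative quasi-categories. If $\HOrel(f)$ is levelwise fully faithful, then $Lf$ is fully faithful. If $\HOrel(f)$ is an equivalence, then so is $Lf$.
\begin{proof}
It suffices to prove the first statement. Let $K$ be a finite poset and let $X,Y\colon K\to\C$. Form $F$ and $G$ for $(X,Y)$, and $F'$ and $G'$ for $(fX,fY)$, as in Construction~\ref{constr:fg}. By assumption $\pi_0F\to\pi_0F'$ is an isomorphism, hence so is $\pi_0(F^+)\to\pi_0(F'^+)$ by Remark~\ref{rk:pi0}. By Corollary~\ref{cor:finite}-(1) the map $\pi_0G(K)\to\pi_0G'(K)$ is then bijective. For $X$ constant at $x$ this is the assumption of Lemma~\ref{lemma:whitehead} for $\Map_{L\C}(x,\blank)\to\Map_{L\C'}(fx,f(\blank))$, which is therefore an equivalence.
\end{proof}
\end{thm}

\frenchspacing
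\end{document}
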